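\documentclass[a4paper,10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\title{Inhomogeneous Strichartz estimates in\\ rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}
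\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wth}{{\widetilde{\theta}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
\noindent For abstract dispersive families, we determine how large the decreasing rearrangement in time of the Duhamel term can be, given that of the forcing term. The answer is an explicit operator of Calder\'on type, with a logarithmic correction on one line of exponents. It yields a necessary and sufficient condition for the inhomogeneous Strichartz estimate between any two rearrangement invariant norms in time. The estimates of R.~Taggart and of N.~Bez, J.~Cunanan and S.~Lee are special cases. Away from one boundary line, the same condition is necessary and sufficient for the free Schr\"odinger equation in the Foschi--Vilela range.
\end{abstract}

\section{Introduction}\label{s:intro}

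The solution of the Schr\"odinger equation on $\R^n$ with forcing term $F$ and no incoming wave is a constant multiple of $\int_{s<t}e^{i(t-s)\Delta}F(s)\dd s$. An inhomogeneous Strichartz estimate is an inequality
\begin{equation}\label{eq:schr}
\Big\Vert\int_{s<t}e^{i(t-s)\Delta}F(s)\dd s\Big\Vert_{Y(\R;L^r)}\lesssim\norm{F}_{X(\R;L^{\wt r'})},
\end{equation}
where $X$ and $Y$ are spaces of functions of time. Most work concerns $X=L^{\wt q'}$ and $Y=L^q$. M.~Keel and T.~Tao \cite{KT} settled the case of admissible exponents. T.~Kato \cite{Ka}, D.~Foschi \cite{Fo} and M.~Vilela \cite{Vi}, among others, found many further exponents, and S.~Lee and I.~Seo \cite{LS} proved weak type estimates on the boundary of their range.

Here we let $X$ and $Y$ be arbitrary rearrangement invariant spaces, such as Lorentz or Orlicz spaces. We work in the abstract setting of \cite{KT} and of R.~Taggart \cite{Ta}. Let $\Hi$ be a Hilbert space, $(\B_0,\B_1)$ a Banach couple and $\sigma>0$. We call operators $U(t):\Hi\to\B_0^*$ a \textit{dispersive family} if $V(t)=U(t)^*:\B_0\to\Hi$ is strongly measurable in $t$ and obeys the energy and dispersive estimates
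\begin{align}
\norm{V(t)g}_{\Hi}&\le\norm{g}_{\B_0}&&\forall g\in\B_0,\label{eq:energy}\\
|\ip{V(s)g}{V(t)g'}|&\le|t-s|^{-\sigma}\norm{g}_{\B_1}\norm{g'}_{\B_1}&&\forall g,g'\in\B_0\cap\B_1.\label{eq:disp}
\end{align}
Write $\B_{\theta,p}=(\B_0,\B_1)_{\theta,p}$ when $0<\theta<1$, and put $\B_{0,p}=\B_0$ and $\B_{1,p}=\B_1$. A \textit{source} is a simple function $F:\R\to\B_0\cap\B_1$ that vanishes off a set of finite measure. The retarded operator is $(TT^*)_RF(t)=\int_{s<t}U(t)U(s)^*F(s)\dd s$. Throughout the paper,
\[
f(s)=\norm{F(s)}_{\B_{\wth,p}},\qquad u(t)=\norm{(TT^*)_RF(t)}_{(\B_{\theta,p'})^*},
\]
and $f^*$, $u^*$ are the decreasing rearrangements of these functions. The abstract form of (\ref{eq:schr}) is
\begin{equation}\label{eq:XY}
\norm{u^*}_Y\le C\norm{f^*}_X .
\end{equation}
Here $X$ and $Y$ are rearrangement invariant quasi-Banach function spaces on $(0,\infty)$ that have the Fatou property and contain $1_{(0,1)}$. We say that (\ref{eq:XY}) \textit{holds} if one constant $C$ serves for all dispersive families and all sources. The usual second index is $p=2$.

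A pair $(q,\theta)\in[1,\infty]\times[0,1]$ is called $\sigma$-acceptable if $0<1/q<\sigma\theta$ or $(q,\theta)=(\infty,0)$.

\begin{theorem}[Taggart, Theorem 1.4 \cite{Ta}]\label{th:taggart}
Suppose that $(q,\theta)$ and $(\wt q,\wth)$ are $\sigma$-acceptable, that $1/q+1/\wt q=\frac\sigma2(\theta+\wth)$, that
\begin{equation}\label{eq:foschi}
(\sigma-1)(1-\theta)\le\sigma(1-\wth),\qquad(\sigma-1)(1-\wth)\le\sigma(1-\theta),
\end{equation}
and that $\theta,\wth<1$ if $\sigma=1$. Let $X=L^{\wt q'}$ and $Y=L^q$. If $\wt q'<q$ then (\ref{eq:XY}) holds with $p=2$. If $1<\wt q'=q<\infty$ and the inequalities (\ref{eq:foschi}) are strict, then it holds with $p=q$.
\end{theorem}

Unless we say otherwise, assume that $0\le\theta\le\wth\le1$; the opposite case will follow by duality. Put
\[
\beta=\sigma\theta,\qquad\kappa=\frac\sigma2(\wth-\theta),\qquad\gamma=\beta+\kappa=\frac\sigma2(\theta+\wth),\qquad\frac1m=1-\kappa.
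\]
Then (\ref{eq:foschi}) says that $2\kappa\le1-\theta$. N.~Bez, J.~Cunanan and S.~Lee \cite{BCL} added to Theorem \ref{th:taggart} the endpoint $X=L^m$, $Y=L^{1/\beta,\infty}$ when $\gamma<1$. They left open the case $\gamma=1$, and in particular the question of an $L^1\to L^{1,\infty}$ estimate.

Our main theorem gives the best possible bound for $u^*$ in terms of $f^*$, and so decides (\ref{eq:XY}) for all $X$ and $Y$ at once. It requires two definitions.

\begin{definition}
The pair $(\theta,\wth)$ is \textit{permissible} if
\[
\gamma\le1,\qquad2\kappa\le1-\theta,
\]
at least one of these inequalities is strict, and $(\sigma,\wth)\ne(1,1)$. A permissible pair is \textit{regular} if $0<2\kappa<1-\theta$. A regular pair is \textit{resonant} if $\beta p=1$. We set
\[
(p_0,p_1)=\begin{cases}\big(\min\{p,1/\beta\},\,p\big)&\text{for regular pairs},\\(m,m)&\text{for other permissible pairs}.\end{cases}
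\]
\end{definition}

The letters $a,b,d,\delta,\lambda,\Lambda$ denote dyadic numbers, that is, elements of $2^\Z$. If a nonnegative sequence $x$ has decreasing rearrangement $x_1^*\ge x_2^*\ge\cdots$, let
\[
\En(x)=\sum_{n\ge1}(x_n^*)^p\log(1+n).
\]

\begin{definition}
Given a nonincreasing function $\phi\ge0$ on $(0,\infty)$, put $x_\delta=\delta^{1-\kappa}\phi(\delta)$ and
\begin{equation}\label{eq:S}
S\phi(t)=\lambda^{-\beta}\Big(\sum_{\delta\le\lambda}x_\delta^{p_0}\Big)^{1/p_0}+\Big(\sum_{\delta>\lambda}(\delta^{-\beta}x_\delta)^{p_1}\Big)^{1/p_1},\qquad\lambda\le t<2\lambda.
\end{equation}
For resonant pairs, $\Zc(\phi)$ is the set of functions $h\ge0$ that are constant on each $[\lambda,2\lambda)$ and satisfy
\begin{equation}\label{eq:Z}
\sum_{\lambda\le\Lambda}\lambda\,h(\lambda)^p\le\En\big((x_\delta)_{\delta\le\Lambda}\big)\qquad\forall\Lambda\in2^\Z.
\end{equation}
For all other pairs, $\Zc(\phi)=\{0\}$.
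\end{definition}

Since $\phi$ is monotone,
\[
S\phi(t)\approx t^{-\beta}\Big(\int_0^t\big(s^{1-\kappa}\phi(s)\big)^{p_0}\frac{\mathrm ds}s\Big)^{1/p_0}+\Big(\int_t^\infty\big(s^{1-\gamma}\phi(s)\big)^{p_1}\frac{\mathrm ds}s\Big)^{1/p_1}.
\]
By an \textit{example} we mean a dispersive family together with a source.

\begin{theorem}\label{th:main}
Suppose that $\sigma>0$, $0\le\theta\le\wth\le1$ and $2\le p<\infty$, with $p=2$ if $\theta\in\{0,1\}$. The implicit constants below depend only on these exponents.
\begin{enumerate}
\item[(i)] If $(\theta,\wth)$ is permissible, then for every example there is $h\in\Zc(f^*)$ such that
\[
u^*(t)\lesssim Sf^*(t)+h(t)\qquad\forall t>0.
\]
\item[(ii)] Suppose that $(\theta,\wth)$ is permissible, $\phi$ is nonincreasing, $S\phi<\infty$, $h\in\Zc(\phi)$ and $R>1$. Then there are at most four examples, each with $f_i^*\le\phi$, such that
\[
\max_iu_i^*(t)\gtrsim S\phi(t)+h(t)\qquad\forall t\in[1/R,R].
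\]
\item[(iii)] If $(\theta,\wth)$ is not permissible, then there are examples with $f^*\le1_{(0,1)}$ and with $u^*(1/4)$ arbitrarily large.
\end{enumerate}
\end{theorem}

The bound in (ii) is attained for all $t$ in the interval simultaneously. This gives the following characterisation.

\begin{corollary}\label{cor:ri}
For exponents as in Theorem \ref{th:main}, estimate (\ref{eq:XY}) holds if and only if $(\theta,\wth)$ is permissible and
\begin{equation}\label{eq:scalar}
\norm{S\phi+h}_Y\lesssim\norm{\phi}_X\qquad\text{for all nonincreasing $\phi\ge0$ and all $h\in\Zc(\phi)$}.
\end{equation}
If instead $\theta>\wth$, $p=2$ and $X,Y$ are Banach function spaces, then (\ref{eq:XY}) holds if and only if this condition is met with $(\theta,\wth,X,Y)$ replaced by $(\wth,\theta,Y',X')$, where primes denote associate spaces.
\end{corollary}

\begin{corollary}\label{cor:lorentz}
Suppose in addition that $(\theta,\wth)$ is permissible and $0<\theta\le\wth$. Let $0<c\le\infty$.
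\begin{enumerate}
\item[(a)] Estimate (\ref{eq:XY}) holds for $X=L^{m,c}$ and $Y=L^{1/\beta,\infty}$ if and only if $c\le p_0$, with strict inequality for resonant pairs.
\item[(b)] If $\gamma<1$, it holds for $X=L^{1/(1-\gamma),c}$ and $Y=L^\infty$ if and only if $c\le p_1$.
\item[(c)] If $\gamma=1$ and $f^*\le1_{(0,1)}$, then $u^*(t)\lesssim(\log(2/t))^{1/p_1}$ for $0<t<1$, and the power is optimal.
\item[(d)] Estimate (\ref{eq:XY}) holds for $X=L^{\wt q'}$ and $Y=L^q$ if and only if $1/q+1/\wt q=\gamma$ and either $0<1/q<\beta$, or $q=\infty$ and $\wt q'\le p_1$.
\end{enumerate}
\end{corollary}

\begin{remark}
For regular pairs with $\gamma<1$ we have $p_0>m$, so (a) strictly enlarges the space $L^m$ of \cite{BCL}. For $\gamma=1$ it supplies the estimates left open there, including weak type $(1,1)$ when $\theta=\wth=1/\sigma<1$. Estimates as in (b) are dual to homogeneous estimates for data outside the energy space, a subject that goes back to \cite{Ka}. The first assertion of Theorem \ref{th:taggart} is contained in (d) when $\theta>0$; when $\theta=0$ we simply have $S\phi\approx\norm{\phi}_{L^{m,p_0}}$. The second assertion is a case of Proposition \ref{prop:Lp}.

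Y.~Koh \cite{Ko} and Koh and Seo \cite{KS} studied the free Schr\"odinger group at the corner $\gamma=1$, $2\kappa=1-\theta$. By (iii), no estimate there follows from (\ref{eq:energy}) and (\ref{eq:disp}) alone. Our example at the corner is not the Schr\"odinger group, and we draw no conclusion about that group there.
\end{remark}

Several of our tools are borrowed. Rearrangement inequalities of this shape originate with R.~O'Neil and A.~Calder\'on (see \cite{BS}), and Corollary \ref{cor:ri} is modelled on the reduction theorems for Sobolev embeddings, such as \cite{EKP}. Gaining decay by perturbing the spatial exponents is the idea of \cite{KT}. Our use of Hilbert space estimates on the bad part of a Calder\'on--Zygmund decomposition is in the tradition of C.~Fefferman \cite{Fe} and M.~Christ \cite{Ch}. The logarithm in $\En$ reflects the behaviour of sums in weak $L^1$ found by E.~Stein and N.~Weiss \cite{SW}.

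Section \ref{s:prelim} collects preliminary facts, and Section \ref{s:local} estimates the Duhamel term at a fixed time. These estimates are summed dyadically in Section \ref{s:dyadic}, and part (i) of Theorem \ref{th:main} is deduced in Section \ref{s:global}. Parts (ii) and (iii) and the corollaries are proved in Section \ref{s:sharp}. In Section \ref{s:schr} we show that (\ref{eq:scalar}) also characterises (\ref{eq:schr}) for permissible pairs with $2\kappa<1-\theta$.

\section{Preliminaries}\label{s:prelim}

In Sections \ref{s:prelim} to \ref{s:dyadic} we allow any $p\in(1,\infty)$ unless a restriction is stated. We write $[x]=\max\{x,1/x\}$ and $a\wedge d=\min\{a,d\}$. The letter $\epsilon$ denotes a small positive number that depends only on the exponents and may change. The uncentred Hardy--Littlewood maximal operator is $M$, and $\Av_a$ averages over the dyadic intervals of length $a$. Put
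\[
B_t(F,g)=\int_\R\ip{V(s)F(s)}{V(t)g}\dd s,\qquad B(F,G)=\iint_{s<t}\ip{V(s)F(s)}{V(t)G(t)}\dd s\dd t.
\]
The precise meaning of $u(t)$ is the supremum of $|B_t(1_{(-\infty,t)}F,g)|$ over $g\in\B_0\cap\B_1$ with $\norm g_{\B_{\theta,p'}}\le1$. (For $\theta=0$ our proofs bound the $\Hi$ norm of $\int_{s<t}V(s)F(s)\dd s$.) If $\B_0\cap\B_1$ is not separable, such suprema are read as essential suprema of families of measurable functions. Norms of $u$ can then be computed by testing $B(F,G)$ on sources $G$.

If $F$ is the limit in $L^1(\R;\B_0)$ of sources $F_n$ with $f_n\le2f$, then $u\le\liminf u_n$. Our upper bounds therefore extend to such $F$.

For $0<\vartheta<1$ and $g\in\B_0\cap\B_1$, define
\[
|g|_{\vartheta,a}=\max\big\{a^{\sigma\vartheta/2}\norm g_{\B_0},\ a^{-\sigma(1-\vartheta)/2}\norm g_{\B_1}\big\}.
\]
Then
\begin{equation}\label{eq:mean}
\norm g_{\B_{\vartheta_1,2}}\lesssim\norm g_{\B_0}^{1-\vartheta_1}\norm g_{\B_1}^{\vartheta_1}\le a^{\sigma(\vartheta_1-\vartheta)/2}|g|_{\vartheta,a},\qquad0\le\vartheta_1\le1.
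\end{equation}

\begin{lemma}\label{lem:J}
If $g\in\B_0\cap\B_1$, then $\norm g_{\B_{\vartheta,p}}$ is comparable to the infimum of $(\sum_a|g_a|_{\vartheta,a}^p)^{1/p}$ over finite decompositions $g=\sum_ag_a$ in $\B_0\cap\B_1$.
\end{lemma}

\begin{proof}
This is the equivalence of the $J$- and $K$-methods \cite[Section 3.3]{BL}. To make the sum finite, take splittings $g=g_{0,a}+g_{1,a}$ that are nearly optimal for $K(a^{-\sigma/2},g)$ when $1/A\le a\le A$, and take $g_{0,a}=g$ for $a<1/A$ and $g_{0,a}=0$ for $a>A$. Put $g_a=g_{0,a}-g_{0,2a}$. The trivial splittings add $O(A^{-\epsilon}\norm g_{\B_0\cap\B_1})$ to the usual bound, and this is negligible for large $A$.
\end{proof}

Consequently, if $0<\wth<1$, every source is a finite sum of sources
\begin{equation}\label{eq:Fa}
F=\sum_aF_a,\qquad f_a(s):=|F_a(s)|_{\wth,a},\qquad\sum_af_a^p\lesssim f^p.
\end{equation}
Similarly, if $0<\theta<1$, then
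\begin{equation}\label{eq:ub}
u^p\lesssim\sum_bu_b^p,\qquad u_b(t):=\sup\big\{|B_t(1_{(-\infty,t)}F,g)|:|g|_{\theta,b}\le1\big\}.
\end{equation}
The smaller of the bounds given by (\ref{eq:energy}) and (\ref{eq:disp}) for $|\ip{V(s)g}{V(t)g'}|$ is at most
\[
|t-s|^{-\sigma\vartheta}\big[ab/|t-s|^2\big]^{-\epsilon}|g|_{\vartheta,a}|g'|_{\vartheta,b}.
\]
Lemma \ref{lem:J} and Young's inequality now give
\begin{equation}\label{eq:interp}
|\ip{V(s)g}{V(t)g'}|\lesssim|t-s|^{-\sigma\vartheta}\norm g_{\B_{\vartheta,p}}\norm{g'}_{\B_{\vartheta,p'}},
\end{equation}
which is also true for $\vartheta\in\{0,1\}$.

We also decompose in time. Given a source, put
\[
E_\delta=\{s:f^*(2\delta)<f(s)\le f^*(\delta)\},\qquad x_\delta=\delta^{1-\kappa}f^*(\delta),\qquad\nu_\delta(A)=\frac{|A\cap E_\delta|}{2\delta}.
\]
The sets $E_\delta$ partition $\{f>0\}$ up to a null set. Moreover $|E_\delta|\le2\delta$, so $\nu_\delta(\R)\le1$. Finally, if $0\le\alpha<1$, $|E|\le2\delta$ and $|A|\le2\lambda$, then
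\begin{equation}\label{eq:sets}
\iint_{E\times A}|t-s|^{-\alpha}\dd s\dd t\lesssim\delta\lambda\max\{\delta,\lambda\}^{-\alpha},
\end{equation}
as one sees by integrating first in the variable with the larger bound on its measure.

\section{Estimates at a fixed time}\label{s:local}

The first two results concern sources at distance about $d$ from $t$. One will be used when $\gamma<1$ and the other when $\gamma=1$.

\begin{lemma}\label{lem:local1}
Suppose that $\theta>0$ and $0<2\kappa<1-\theta$. If $f\le1_E$, where $E\subseteq\{s:|t-s|\ge d\}$, and $|g|_{\theta,b}\le1$, then for every sufficiently small $\epsilon>0$,
\[
|B_t(F,g)|\lesssim|E|^{1-\kappa}d^{-\beta}\,\big[b|E|/d^2\big]^{-\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $(\theta_1,\wth_1)\in[0,1]^2$ be close to $(\theta,\wth)$ and put $\theta_0=(\wth_1-\theta_1)/(1-\theta_1)$. Then $0<\theta_0\le1$ and $\sigma\theta_0<1$. Suppose that $\norm{G(s)}_{\B_j}\le A_j1_E(s)$ for $j=0,1$. Expanding the square and using a geometric mean of (\ref{eq:energy}) and (\ref{eq:disp}), followed by (\ref{eq:sets}), we find that
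\[
\Big\Vert\int V(s)G(s)\dd s\Big\Vert_\Hi\lesssim A_0^{1-\theta_0}A_1^{\theta_0}|E|^{1-\sigma\theta_0/2}.
\]
Multiplied by $\norm g_{\B_0}$, this bounds $|B_t(G,g)|$. By (\ref{eq:disp}), so does $A_1|E|d^{-\sigma}\norm g_{\B_1}$. The geometric mean of these bounds with weights $1-\theta_1$ and $\theta_1$, together with (\ref{eq:mean}), gives
\[
|B_t(G,g)|\lesssim A_0^{1-\wth_1}A_1^{\wth_1}\,b^{\sigma(\theta_1-\theta)/2}\,|E|^{1-\sigma(\wth_1-\theta_1)/2}d^{-\sigma\theta_1}.
\]
Take $\theta_1=\theta\pm2\epsilon/\sigma$. If $\wth=1$, the lemma follows with $\wth_1=1$ and $G=F$. If $\wth<1$, take $G=F_a$ and $\wth_1=\wth\pm2\epsilon/\sigma$ with an independent sign. This gives the required bound for $F_a$ with the extra factor $[a/|E|]^{-\epsilon}$, which can be summed in $a$.
\end{proof}

If $(\theta,\wth)$ is permissible and $\gamma=1$, then $2\kappa<1-\theta$. It follows that
\begin{equation}\label{eq:critical}
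\sigma>1,\qquad0<\theta\le\wth<1,\qquad\beta=\frac1m>\frac{1+\theta}2.
\end{equation}

\begin{lemma}\label{lem:local2}
Suppose that $(\theta,\wth)$ is permissible, $\gamma=1$ and $p>m$. Let $G$ be a source that vanishes unless $d\le|t-s|<2d$, let $\psi(s)=|G(s)|_{\wth,a}$, and let $|g|_{\theta,b}\le1$. Then
\[
|B_t(G,g)|\lesssim[ab/d^2]^{-\epsilon}\min\big\{(a/d)^\epsilon,(d/a)^\kappa\big\}\,d^{-1/p}\norm{\Av_{a\wedge d}\psi}_{L^p}.
\]
\end{lemma}

\begin{proof}
For each dyadic interval $I$ of length $a$ with $\mu_I:=\int_I\psi>0$, put
\[
w_I=a^{\sigma\wth/2}\mu_I^{-1}\int_IV(s)G(s)\dd s,\qquad c_I=b^{\sigma\theta/2}|\ip{w_I}{V(t)g}|.
\]
Then $|\ip{w_I}{w_{I'}}|\le\min\{1,(a/\dist(I,I'))^\sigma\}$. Since $\sigma>1$, this Gram matrix is bounded on $\ell^2$, and therefore $\norm c_{\ell^2}\lesssim1$. Also $\norm c_{\ell^\infty}\le(ab/d^2)^{\sigma/2}$ by (\ref{eq:disp}).

Choose $r$ with $m<r<\min\{p,2/(1+\theta)\}$. For all $\theta_1$ near $\theta$,
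\[
\norm c_{\ell^{r'}}\le\norm c_{\ell^{2/(1-\theta_1)}}\lesssim(ab/d^2)^{\sigma\theta_1/2}.
\]
H\"older's inequality gives
\[
|B_t(G,g)|\le a^{-\sigma\wth/2}b^{-\sigma\theta/2}\sum_Ic_I\mu_I\lesssim[ab/d^2]^{-\epsilon}a^{-\kappa}d^{-\beta}\norm\mu_{\ell^r}.
\]
If $a\le d$, then $\norm\mu_{\ell^r}=a^{1-1/r}\norm{\Av_a\psi}_{L^r}\lesssim a^{1-1/r}d^{1/r-1/p}\norm{\Av_a\psi}_{L^p}$. Since $\beta+\kappa=1$, this produces the factor $(a/d)^{1/m-1/r}$. If $a>d$, then $\norm\mu_{\ell^r}\le\norm\psi_{L^1}\lesssim d^{1-1/p}\norm{\Av_d\psi}_{L^p}$, which produces $(d/a)^\kappa$.
\end{proof}

The next estimate has two uses. It handles the boundary line $2\kappa=1-\theta$, and it controls the bad part of a Calder\'on--Zygmund decomposition. Suppose that $0<\theta\le\wth<1$ and $2\kappa\le1-\theta$, and put
\[
\theta_0=\frac{\wth-\theta}{1-\theta},\qquad\frac1{m_0}=1-\frac{\sigma\theta_0}2,\qquad\bar p=\min\{2,p\},\qquad\frac1\varrho=\frac{1-\theta}{\bar p}+\theta.
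\]
Then $0\le\theta_0<1$, $1\le m\le m_0\le2$ and $1/m=(1-\theta)/m_0+\theta$. The dual form of the homogeneous Strichartz estimate \cite[Theorem 10.1]{KT} states that
\begin{equation}\label{eq:KT}
\Big\Vert\int V(s)G(s)\dd s\Big\Vert_\Hi\lesssim\norm G_{L^{m_0}(\R;\B_{\theta_0,2})}\qquad\text{whenever }0\le\theta_0<1\text{ and }\sigma\theta_0\le1.
\end{equation}
A \textit{Whitney decomposition} of an open set $\Omega$ of finite measure is a partition into dyadic intervals $Q$ with $|Q|\le\dist(Q,\Omega^c)\le4|Q|$.

\begin{proposition}\label{prop:pointwise}
With these exponents, suppose that $p\ge m_0$. Let $F=\sum_aF_a$ and $f_a=|F_a|_{\wth,a}$, and let $\psi\ge0$ be a simple function with $\sum_af_a^p\le\psi^p$. Assume that either
\begin{enumerate}
\item[(a)] $\Q=\{\R\}$, or
\item[(b)] $\sigma>1$, $\Q$ is a Whitney decomposition, and each $F_a$ vanishes off $\bigcup_{|Q|\ge a}Q$.
\end{enumerate}
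Then
\[
u(t)^\varrho\lesssim\sum_{Q\in\Q}\Big(\int_Q|t-s|^{-\beta m}\psi(s)^m\dd s\Big)^{\varrho/m}.
\]
\end{proposition}

\begin{proof}
Fix $t$, and put $\varphi(s)=|t-s|^{-\beta}\psi(s)$ and $y_Q=\norm\varphi_{L^m(Q)}$. We may normalise so that $\sum_Qy_Q^\varrho=1$. On $Q\cap\{\psi>0\}$ define
\[
\varphi_0=y_Q^{\varrho/\bar p}(\varphi/y_Q)^{m/m_0},\qquad\varphi_1=|t-s|^\sigma y_Q^\varrho(\varphi/y_Q)^m,
\]
and let both be zero elsewhere. Then $\psi=\varphi_0^{1-\theta}\varphi_1^\theta$ on each $Q$, and $\mathrm dP=|t-s|^{-\sigma}\varphi_1\dd s$ is a probability measure.

Let $\varsigma=\sigma(1-\theta_0)/2$. By (\ref{eq:mean}), $\norm{F_a}_{\B_{\theta_0,2}}\lesssim a^{-\varsigma\theta}f_a$ and $\norm{F_a}_{\B_1}\le a^{\varsigma(1-\theta)}f_a$. Define functions of $s$ by
\[
\tau_{a,b}=a^\varsigma b^{\sigma/2}\frac{\varphi_0}{\varphi_1},\qquad c_b=\sum_a\min\{\tau_{a,b}^{-\theta},\tau_{a,b}^{1-\theta}\}\frac{f_a}\psi.
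\]
Since $\tau_{a,b}$ is geometric in each index, Schur's test gives $\sum_bc_b^p\lesssim1$. Note also that
\[
b^{-\sigma\theta/2}a^{-\varsigma\theta}\psi=\tau_{a,b}^{-\theta}\varphi_0,\qquad b^{\sigma(1-\theta)/2}a^{\varsigma(1-\theta)}\psi=\tau_{a,b}^{1-\theta}\varphi_1.
\]
Fix $b$ and put $G=b^{-\sigma\theta/2}1_{(-\infty,t)}\sum_a1_{\{\tau_{a,b}>1\}}F_a$. Applying (\ref{eq:disp}) to the terms with $\tau_{a,b}\le1$, we obtain
\begin{equation}\label{eq:split}
u_b(t)\le\Big\Vert\int V(s)G(s)\dd s\Big\Vert_\Hi+\int c_b\dd P,\qquad\norm{G}_{\B_{\theta_0,2}}\lesssim c_b\varphi_0.
\end{equation}
We claim that, with $z_Q=\norm{c_b\varphi_0}_{L^{m_0}(Q)}$,
\begin{equation}\label{eq:orth}
\Big\Vert\int V(s)G(s)\dd s\Big\Vert_\Hi^2\lesssim\sum_Qz_Q^2.
\end{equation}
By (\ref{eq:KT}), the vector $w_Q=\int_QV(s)G(s)\dd s$ has norm $O(z_Q)$. This settles case (a).

In case (b), call $Q$ and $Q'$ neighbours if $\dist(Q,Q')<\frac12\max\{|Q|,|Q'|\}$. The lengths of neighbours differ by a factor of at most $10$. Hence each interval has boundedly many neighbours, and neighbours contribute $O(\sum z_Q^2)$ to $\sum|\ip{w_Q}{w_{Q'}}|$. On $Q$ only the scales $a\le|Q|$ occur, so $\norm G_{\B_1}\le|Q|^\varsigma c_b\varphi_0$ there. H\"older's inequality gives $\int_Q\norm G_{\B_1}\le|Q|^{\sigma/2}z_Q$. For intervals that are not neighbours, (\ref{eq:disp}) now yields
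\[
|\ip{w_Q}{w_{Q'}}|\le K_{QQ'}z_Qz_{Q'},\qquad K_{QQ'}=(|Q||Q'|)^{\sigma/2}\dist(Q,Q')^{-\sigma}.
\]
Summing over such $Q'$ and using $\sigma>1$, we have
\[
\sum_{Q'}K_{QQ'}|Q'|^{1/2}\lesssim|Q|^{\sigma/2}\int_{\dist(s,Q)\ge|Q|/2}\dist(s,Q)^{-(\sigma+1)/2}\dd s\lesssim|Q|^{1/2}.
\]
Schur's test proves (\ref{eq:orth}).

Since $m_0\le\bar p\le\min\{2,p\}$, two applications of Jensen's inequality give
\[
\Big(\sum_Qz_Q^2\Big)^{1/2}\le\Big(\sum_Qy_Q^\varrho\Big(\int_Qc_b^{m_0}(\varphi/y_Q)^m\Big)^{\bar p/m_0}\Big)^{1/\bar p}\le\Big(\int c_b^p\dd P\Big)^{1/p}.
\]
Thus $u_b(t)^p\lesssim\int c_b^p\dd P$ by (\ref{eq:split}). Summing in $b$ and using (\ref{eq:ub}), we conclude that $u(t)\lesssim1$.
\end{proof}

\section{Dyadic summation}\label{s:dyadic}

We first treat regular pairs with $\theta>0$ and $\gamma<1$, assuming that $p\ge2$. Fix $\epsilon$ in Lemma \ref{lem:local1} so small that
\[
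\xi:=1-\kappa-\epsilon>\max\{\beta,1/2\}.
\]
Let $\D$ be either of the two dyadic grids $\{2^k([0,1)+n+(-1)^k\alpha):k,n\in\Z\}$, where $\alpha\in\{0,1/3\}$. Every interval of length $2d$ lies in an interval of length $8d$ from one of them. For a set $\C$ of pairs $(\delta,J)\in2^\Z\times\D$, define
\[
W_\C=\bigg(\sum_b\Big(\sum_{(\delta,J)\in\C,\ |J|^2=b\delta}x_\delta\,\nu_\delta(J)^\xi\,|J|^{-\beta}1_J\Big)^p\bigg)^{1/p}.
\]
This is subadditive in $\C$. We write $W$ when $\C$ contains all pairs.

\begin{proposition}\label{prop:W}
Under these assumptions the following hold.
\begin{enumerate}
\item[(a)] $u$ is at most a constant times the sum of the functions $W$ for the two grids.
\item[(b)] If $1/\xi<r\le p$, then $\norm{W_\C}_{L^r}^r\lesssim\sum_{(\delta,J)\in\C}x_\delta^r|J|^{1-\beta r}\nu_\delta(J)^{1+\epsilon}$ for some $\epsilon>0$.
\item[(c)] If $\C$ consists of pairs with $\max\{\delta,|J|\}>\lambda$, then $\norm{W_\C}_{L^\infty}\lesssim Sf^*(\lambda)$.
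\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $J\supseteq[t-2d,t]$ with $|J|=8d$. The set $E_\delta\cap(t-2d,t-d]$ has measure at most $2\delta\nu_\delta(J)$. By Lemma \ref{lem:local1}, it contributes at most a constant times
\[
[b\delta/|J|^2]^{-\epsilon}x_\delta\,\nu_\delta(J)^\xi|J|^{-\beta}
\]
to $u_b(t)$. Sum in $\delta$ and $d$, and use (\ref{eq:ub}) and Young's inequality in $b$.

(b) Since $r\le p$, we may replace the $\ell^p$ norm in $b$ by the $\ell^r$ norm and treat each $b$ separately. Write the inner sum as $\sum_d\varphi_d$, where $\varphi_d$ collects the terms with $|J|=d$ and $\delta=d^2/b$. Let $1/r_\pm=1/r\mp\eta$, with $\eta>0$ so small that $r_+<\infty$ and $\xi r_->1$. The intervals of length $d$ are disjoint and $\sum_J\nu_\delta(J)\le1$. Hence
\[
d^{\pm\eta}\norm{\varphi_d}_{L^{r_\pm}}\le x_\delta d^{1/r-\beta}\Big(\sum_J\nu_\delta(J)^{\xi r_-}\Big)^{1/r_-}\le x_\delta d^{1/r-\beta}\Big(\sum_J\nu_\delta(J)^{\xi r_-}\Big)^{1/r},
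\]
where $J$ runs over the intervals that occur in $\varphi_d$. Because $L^r=(L^{r_-},L^{r_+})_{1/2,r}$, the $J$-method bounds $\norm{\sum_d\varphi_d}_{L^r}$ by a constant times the $\ell^r$ norm in $d$ of the right-hand side.

(c) Group the pairs with $\delta>\lambda$ by the value $2^n$ of $|J|/\delta$. Within a group, different $\delta$ have different $b$, and $\nu_\delta(J)\le\min\{1,2^n\}$. These pairs therefore contribute at most
\[
\sum_{n\in\Z}\min\{1,2^n\}^\xi2^{-n\beta}\Big(\sum_{\delta>\lambda}(\delta^{-\beta}x_\delta)^p\Big)^{1/p},
\]
and the series converges because $0<\beta<\xi$. Grouped by $|J|$, the remaining pairs contribute at most $\sum_{d>\lambda}d^{-\beta}(\sum_{\delta\le\lambda}x_\delta^p)^{1/p}$. Finally, $p_0\le p=p_1$.
\end{proof}

We turn to the line $\gamma=1$. The next result is a weighted inequality of the type introduced by Fefferman and Stein \cite{FS}. Its hypothesis (\ref{eq:average}) is trivially satisfied when $\Theta=\R$ and $\bar f_a=f_a$.

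\begin{proposition}\label{prop:Lp}
Suppose that $(\theta,\wth)$ is permissible, $\gamma=1$ and $p>m$. Let $F=\sum_aF_a$ and $f_a=|F_a|_{\wth,a}$. Let $\Theta\subseteq\R$ be closed, put $\Theta_d=\{s:\dist(s,\Theta)<2d\}$, and suppose that functions $\bar f_a\ge0$ satisfy
\begin{equation}\label{eq:average}
\Av_{a\wedge d}(1_{\Theta_d}f_a)\le\Av_{a\wedge d}\bar f_a\qquad\forall a,d.
\end{equation}
Then
\[
\int_\Theta u^pw\lesssim\sum_a\int_\R\bar f_a^{\,p}\,Mw
\]
for every weight $w$ if $\kappa>0$, and for $w=1$ if $\kappa=0$.
\end{proposition}

\begin{proof}
Let $u_{a,b,d}(t)$ be the supremum of $|B_t(1_{(t-2d,t-d]}F_a,g)|$ over $|g|_{\theta,b}\le1$. By (\ref{eq:ub}) and the inequalities of Minkowski and Young, it is enough to show that
\begin{equation}\label{eq:abd}
\norm{u_{a,b,d}}_{L^p(\Theta,w)}\lesssim[a/d]^{-\epsilon}[b/d]^{-\epsilon}\Vert\bar f_a\Vert_{L^p(Mw)}.
\end{equation}
Suppose that $\kappa>0$ or $a\le d$. For $t\in\Theta$, Lemma \ref{lem:local2} and (\ref{eq:average}) give
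\[
u_{a,b,d}(t)\lesssim[ab/d^2]^{-\epsilon}[a/d]^{-\epsilon}\Big(\frac1d\int_{|t-s|<3d}\bar f_a(s)^p\dd s\Big)^{1/p}.
\]
Since $[b/d]\le[ab/d^2][a/d]$, Fubini's theorem yields (\ref{eq:abd}) with a smaller $\epsilon$.

Now suppose that $\kappa=0$ and $a>d$. We argue by duality. Let $G$ be a source supported in $\Theta$ and put $\psi=|G|_{\theta,b}$. Since $\theta=\wth$ and $p'>1=m$, Lemma \ref{lem:local2} applies with the roles of the two times exchanged. If $s$ lies in a dyadic interval $J$ of length $d$, it gives
\[
\big|B_s\big(1_{[s+d,s+2d)}G,F_a(s)\big)\big|\lesssim[ab/d^2]^{-\epsilon}\min\{1,b/d\}^\epsilon\,1_{\Theta_d}(s)f_a(s)\,d^{-1/p'}\norm\psi_{L^{p'}(5J)}.
\]
By (\ref{eq:average}), $\int_J1_{\Theta_d}f_a\le d^{1/p'}\Vert\bar f_a\Vert_{L^p(J)}$. Integrate in $s$ and apply H\"older's inequality in $J$. This proves (\ref{eq:abd}), because $[ab/d^2]^{-1}\min\{1,b/d\}\le([a/d][b/d])^{-1/2}$ when $a>d$.
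\end{proof}

\begin{proposition}\label{prop:weak}
If $(\theta,\wth)$ is permissible, $\gamma=1$ and $p>m_0$, then $\norm u_{L^{m,\infty}}\lesssim\norm f_{L^m}$.
\end{proposition}

Here $m_0<2$, so every $p\ge2$ is allowed. If $\kappa=0$ then $m_0=1$, and every $p>1$ is allowed.

\begin{proof}
By homogeneity it suffices to show that $|\{u>1\}|\lesssim\int f^m$. Let $\Q$ be a Whitney decomposition of $\Omega=\{M(f^m)>1\}$. Then $|\Omega|\lesssim\int f^m$, $f\le1$ almost everywhere off $\Omega$, and $\int_Qf^m\lesssim|Q|$. Starting from (\ref{eq:Fa}), let $F_a^{\mathrm{bad}}$ be the restriction of $F_a$ to $\bigcup_{|Q|\ge a}Q$, and let $F_a^{\mathrm{good}}=F_a-F_a^{\mathrm{bad}}$. Summing in $a$ gives two sources, and $u\le u^{\mathrm{good}}+u^{\mathrm{bad}}$.

Let $\bar f_a$ equal $f_a$ off $\Omega$ and equal the mean of $f_a$ on each $Q$. Take $\Theta=\Omega^c$. A Whitney interval that meets $\Theta_d$ has length at most $d$. If it also carries part of $F_a^{\mathrm{good}}$, it lies in a single dyadic interval of length $a\wedge d$. Thus (\ref{eq:average}) holds for the good part. Minkowski's inequality gives $\sum_a\bar f_a^{\,p}\lesssim1$ on $\Omega$. By Proposition \ref{prop:Lp},
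\[
\int_{\Omega^c}(u^{\mathrm{good}})^p\lesssim|\Omega|+\int_{\Omega^c}f^p\lesssim\int f^m.
\]
For the bad part we use Proposition \ref{prop:pointwise}(b), with $\psi$ a constant multiple of $f$. Here $\beta m=1$, and $\varrho>m$ because $\bar p>m_0$. Therefore
\[
\int_{\Omega^c}(u^{\mathrm{bad}})^\varrho\lesssim\sum_Q\int_{\dist(t,Q)\ge|Q|}\Big(\frac{|Q|}{\dist(t,Q)}\Big)^{\varrho/m}\dd t\lesssim|\Omega|.
\]
Chebyshev's inequality completes the proof.
\end{proof}

\section{Proof of the rearrangement inequality}\label{s:global}

We now prove Theorem \ref{th:main}(i). As $u^*$ is nonincreasing, it is enough to consider dyadic $t=\lambda$. We shall use without comment that $(v_1+\dots+v_k)^*(\lambda)\le\sum_iv_i^*(\lambda/k)$ and $v^*(\lambda)\le\lambda^{-1/r}\norm v_{L^r}$.

\medskip
\noindent\textit{Case 1: $\gamma<1$ and the pair is not regular.} We claim that
\[
u(t)^m\lesssim\int|t-s|^{-\beta m}f(s)^m\dd s.
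\]
If $\kappa=0$, this follows from (\ref{eq:interp}). Otherwise $2\kappa=1-\theta>0$, and $\wth<1$ because $(\sigma,\wth)\ne(1,1)$. The claim is then Proposition \ref{prop:pointwise}(a) if $\theta>0$, and (\ref{eq:KT}) if $\theta=0$. Since $\beta m<1$, (\ref{eq:sets}) gives
\[
u^*(\lambda)^m\le\sup_{|A|=\lambda}\frac1\lambda\int_Au^m\lesssim\sum_\delta x_\delta^m\max\{\delta,\lambda\}^{-\beta m}\approx Sf^*(\lambda)^m.
\]

\medskip
\noindent\textit{Case 2: the pair is regular and $\theta=0$.} Here $p=2$ and $0<\sigma\wth=2\kappa<1$. By (\ref{eq:interp}) and (\ref{eq:sets}),
\[
u(t)^2\le\Big\Vert\int_{s<t}V(s)F(s)\dd s\Big\Vert_\Hi^2\lesssim\sum_{\delta\le\delta'}x_\delta x_{\delta'}(\delta/\delta')^\kappa\lesssim\sum_\delta x_\delta^2\approx Sf^*(\lambda)^2.
\]

\medskip
\noindent\textit{Case 3: the pair is regular, $\theta>0$, $\gamma<1$ and $\beta p\ne1$.} By parts (a) and (c) of Proposition \ref{prop:W}, we need only estimate $W_\C$ for the set $\C$ of pairs with $\delta,|J|\le\lambda$. If $\beta p<1$, part (b) with $r=p$ gives
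\[
\norm{W_\C}_{L^p}^p\lesssim\lambda^{1-\beta p}\sum_{\delta\le\lambda}x_\delta^p\le\lambda\,Sf^*(\lambda)^p,
\]
as required.

If $\beta p>1$, then $p_0=1/\beta$. Put
\begin{equation}\label{eq:H}
H=\lambda^{-\beta}\Big(\sum_{\delta\le\lambda}x_\delta^{1/\beta}\Big)^\beta,\qquad l_\delta=(x_\delta/H)^{1/\beta},\qquad\text{so that }\sum_{\delta\le\lambda}l_\delta=\lambda.
\end{equation}
Split $\C$ into the pairs with $|J|\le l_\delta$ and the pairs with $|J|>l_\delta$. Apply part (b) to the first set with some $r\in(1/\xi,1/\beta)$, and to the second with $r=p$. In both cases the sum over $|J|$ is geometric, and the $r$th power of the $L^r$ norm is at most a constant times
\[
\sum_{\delta\le\lambda}x_\delta^rl_\delta^{1-\beta r}=\lambda H^r.
\]
This suffices, since $H\le Sf^*(\lambda)$.

\medskip
\noindent\textit{Case 4: the pair is resonant.} Here $0<\beta\le1/2$, so $\theta>0$, $\gamma<1$ and Proposition \ref{prop:W} applies. Fix $\Lambda$ and a grid $\D$. By part (c), the pairs with $\delta>\Lambda$ contribute $O(Sf^*(\lambda))$ to $W$, for every $\lambda\le\Lambda$. To treat the other pairs, put
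\[
\mu=\sum_{\delta\le\Lambda}x_\delta^p\nu_\delta,\qquad\Sigma=\sum_{\delta\le\Lambda}x_\delta^p,\qquad\bar\mu(J)=\sup_{J\subseteq J'\in\D}\mu(J')\big(|J|/|J'|\big)^{1/2}\le\Sigma.
\]
Let $\G$ be the set of $J\in\D$ with $\bar\mu(J)=\mu(J)$. Let $W_1$ and $W_2$ be the functions $W_\C$ formed from the pairs with $\delta\le\Lambda$ and, respectively, $J\in\G$ and $J\notin\G$.

If $J\in\G$ and $J\subseteq J'$, then $\mu(J')/|J'|\le(|J|/|J'|)^{1/2}\mu(J)/|J|$. So the densities of $\mu$ on the members of $\G$ that contain a given point decay geometrically as the intervals grow. Grouping the pairs by $J$ and using $\xi p>1$, we obtain
\[
W_1(t)\le\sum_{t\in J\in\G}\big(\mu(J)/|J|\big)^{1/p}\lesssim M\mu(t)^{1/p}.
\]
Apply the weak type $(1,1)$ bound for $M$ to the terms of $\mu$ with $\delta\le\lambda$, and the $L^\infty$ bound to the rest. This gives
\begin{equation}\label{eq:W1}
W_1^*(\lambda/8)^p\lesssim\frac1\lambda\sum_{\delta\le\lambda}x_\delta^p+\sum_{\delta>\lambda}\frac{x_\delta^p}\delta\approx Sf^*(\lambda)^p.
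\end{equation}

Next let $\hat J$ be the parent of $J$. Then $\bar\mu(J)=\max\{\mu(J),2^{-1/2}\bar\mu(\hat J)\}$. This is at most $\bar\mu(\hat J)$, and it equals $2^{-1/2}\bar\mu(\hat J)$ when $J\notin\G$. Hence $\mu(J)\le2^{-n/2}\Sigma$ if $J$ is contained in $n$ intervals of $\D\setminus\G$, where $n=\infty$ is allowed. With $\pi_\delta=x_\delta^p/\Sigma$, it follows that
\[
\sum_{J\notin\G}\nu_\delta(J)^{1+\epsilon}=\int\sum_{s\in J\notin\G}\nu_\delta(J)^\epsilon\dd\nu_\delta(s)\le\sum_{n\ge1}\min\{1,2^{-n/2}/\pi_\delta\}^\epsilon\lesssim\log(2/\pi_\delta).
\]
If $\pi$ is the $n$th largest of the $\pi_\delta$, we use the inequality $\pi\log(2/\pi)\le\pi\log(2n^2)+n^{-2}$. Proposition \ref{prop:W}(b) with $r=p$ then gives
\begin{equation}\label{eq:W2}
\sum_\lambda\lambda\,W_2^*(\lambda/8)^p\lesssim\norm{W_2}_{L^p}^p\lesssim\sum_{\delta\le\Lambda}x_\delta^p\log(2/\pi_\delta)\lesssim\En\big((x_\delta)_{\delta\le\Lambda}\big).
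\end{equation}
By (\ref{eq:W1}) and (\ref{eq:W2}) for the two grids, there is a constant $C$, independent of $\Lambda$, such that
\[
\sum_{\lambda\le\Lambda}\lambda\,\big(u^*(\lambda)-CSf^*(\lambda)\big)_+^p\le C^p\,\En\big((x_\delta)_{\delta\le\Lambda}\big).
\]
So we may take $h(\lambda)=C^{-1}(u^*(\lambda)-CSf^*(\lambda))_+$.

\medskip
\noindent\textit{Case 5: $\gamma=1$.} Now $p_0=m=1/\beta$ and $\delta^{-\beta}x_\delta=f^*(\delta)$. Let $F'$ be the restriction of $F$ to $\{f>f^*(\lambda)\}$, let $F''=F-F'$, and let $u'$ and $u''$ be the corresponding functions $u$. By Proposition \ref{prop:weak},
\[
(u')^*(\lambda/2)\lesssim\Big(\frac1\lambda\int_0^\lambda(f^*)^m\Big)^{1/m}\lesssim Sf^*(\lambda).
\]
The rearrangement of $\norm{F''}_{\B_{\wth,p}}$ is at most $\psi=\min\{f^*,f^*(\lambda)\}$. Let $A$ be any set of measure $\lambda/2$. We claim that
\begin{equation}\label{eq:low}
\frac1\lambda\int_A(u'')^{p_1}\lesssim f^*(\lambda)^{p_1}+\int_\lambda^\infty f^*(s)^{p_1}\frac{\mathrm ds}s.
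\end{equation}
The right-hand side is $O(Sf^*(\lambda)^{p_1})$, so this will finish the proof.

If $\kappa>0$ then $p_1=p$. Apply Proposition \ref{prop:Lp} with $w=1_A$. Since $(Mw)^*(s)\lesssim\min\{1,\lambda/s\}$, the Hardy--Littlewood rearrangement inequality gives (\ref{eq:low}).

If $\kappa=0$ then $p_1=1$. Let $G$ be a source with $\norm{G}_{\B_{\theta,p'}}\le1_A$, and let $v(s)$ be the supremum of $|B_s(1_{(s,\infty)}G,g)|$ over $\norm g_{\B_{\theta,p}}\le1$. Apply Propositions \ref{prop:Lp} and \ref{prop:weak} to the family $U(-t)$, with $p'$ in place of $p$. They give $v^*(s)\lesssim\min\{(\lambda/s)^{1/p'},\lambda/s\}$. Since $|B(F'',G)|\le\int_0^\infty\psi v^*$, taking the supremum over $G$ yields (\ref{eq:low}). \qed

\section{Sharpness}\label{s:sharp}

We begin with two ways of building examples. For $\tau\in\R$ and $l>0$, put
\[
\omega_{\tau,l}(t)=\big((l+|t-\tau|)^2/l\big)^{\sigma/2}.
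\]
Every such function $\omega$ satisfies
\begin{equation}\label{eq:omega}
\omega(s)\omega(t)\ge|t-s|^\sigma.
\end{equation}
The first construction is an abstract version of a superposition of Gaussian beams.

\begin{lemma}\label{lem:beams}
Let $\omega_1,\dots,\omega_N$ be functions of this form, let $\Gamma_1,\dots,\Gamma_N$ be disjoint bounded measurable sets, and let $\psi\ge0$ be a simple function. There is an example with $f\le\psi$ and
\[
u(t)^p\gtrsim\sum_i\Big(\omega_i(t)^{-\theta}\int_{\Gamma_i\cap(-\infty,t)}\omega_i^{-\wth}\psi\Big)^p.
\]
\end{lemma}

\begin{proof}
Let $\Hi=\mathbb C^N$ and $\B_0=\ell^2(\{1,\dots,N\}\times\Z)$, with basis $e_{i,k}$, and let $\norm g_{\B_1}=\Vert(2^kg_{i,k})\Vert_{\ell^2}$. Put $k_i(t)=\lceil\log_2\omega_i(t)\rceil$ and $V(t)g=(g_{i,k_i(t)})_i$. This is a dispersive family, by (\ref{eq:omega}) and the Cauchy--Schwarz inequality. On $\Gamma_i$ let $F(s)=c\psi(s)2^{-\wth k_i(s)}e_{i,k_i(s)}$, where $c>0$ is a small constant. Test against $g=\sum_iy_i2^{-\theta k_i(t)}e_{i,k_i(t)}$. Grouping the terms by the value of $k_i(t)$ and using Lemma \ref{lem:J} and $p'\le2$, we get $\norm g_{\B_{\theta,p'}}\lesssim\norm y_{\ell^{p'}}$. For $\theta\in\{0,1\}$ this bound is immediate. Optimising in $y$ proves the lemma.
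\end{proof}

For the second construction, take finitely many measurable functions $v_j:\R\to\Hi$ with $\norm{v_j(t)}_\Hi\le1$, and weights $w_j>0$, such that
\begin{equation}\label{eq:system}
|\ip{v_j(s)}{v_k(t)}|\,|t-s|^\sigma\le w_jw_k\qquad\forall j,k,s,t.
\end{equation}
We call this a \textit{system}. Let $\B_0=\ell^1$ and $\B_1=\ell^1(w)$, and let $V(t)$ send the $j$th basis vector to $v_j(t)$. This is a dispersive family. Suppose that $F(s)$ is $c\psi(s)w_{j(s)}^{-\wth}$ times the basis vector with index $j(s)$. Then $f\le\psi$ and, for every $k$,
\begin{equation}\label{eq:test}
u(t)\gtrsim w_k^{-\theta}\Big|\int_{s<t}\psi(s)\,w_{j(s)}^{-\wth}\ip{v_{j(s)}(s)}{v_k(t)}\dd s\Big|.
\end{equation}
If $0<\theta<1$, Lemma \ref{lem:J} allows us to take the $\ell^p$ norm of the right-hand side over any set of $k$ whose weights form a geometric progression of fixed ratio. A union of systems in mutually orthogonal spaces is again a system.

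To attain our bounds for many $\lambda$ at once, we use the blocking argument familiar from weighted Hardy inequalities.

\begin{lemma}\label{lem:blocks}
Let $D$ be a finite totally ordered set, and let $N$ be a monotone function of its subsets with $N(\emptyset)=0$ and $N(A\cup A')\le4N(A)+4N(A')$. Put
\[
D_n=\big\{\lambda\in D:8^{n-1}<N(\{\delta\in D:\delta\le\lambda\})\le8^n\big\},
\]
and $A_n=D_{n-1}\cup\{\min D_n\}$ whenever $D_n\ne\emptyset$. Then $N(A_n)\ge8^{n-2}$, and the sets $A_n$ whose indices have the same parity are disjoint.
\end{lemma}

\begin{proof}
The set $\{\delta\le\min D_n\}$ is the union of $A_n$ and an initial segment on which $N\le8^{n-2}$. So $8^{n-1}<4N(A_n)+4\cdot8^{n-2}$. Disjointness holds because $A_n\subseteq D_{n-1}\cup D_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Replace $h$ by $0$ on the intervals $[\lambda,2\lambda)$ that miss $[1/R,R]$. Let $D$ be a large finite set of consecutive dyadic numbers, and replace $x_\delta=\delta^{1-\kappa}\phi(\delta)$ by $0$ for $\delta\notin D$. By monotone convergence we can arrange that this reduces $S\phi$ on $[1/R,R]$ by a factor of at most $2$, and that (\ref{eq:Z}) still holds with $2\En$ on the right. It now suffices to prove each lower bound, for each $\lambda\in D$, on a set of times of measure at least $2\lambda$.

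\medskip
\noindent\textit{Regular pairs.} Let $\tau_\delta$, $\delta\in D$, be arbitrary real numbers. Working upwards from the smallest $\delta$, we can choose disjoint sets $\Gamma_\delta\subseteq(\tau_\delta-\delta,\tau_\delta)$ of measure $\delta/2$. The function $\psi=\sum\phi(\delta)1_{\Gamma_\delta}$ is equimeasurable with $\sum\phi(\delta)1_{(\delta/2,\delta)}$, so $\psi^*\le\phi$. Lemma \ref{lem:beams}, with the functions $\omega_{\tau_\delta,\delta}$, gives an example with $f^*\le\phi$ and
\begin{equation}\label{eq:placement}
u(t)^p\gtrsim\sum_{\delta:\,\tau_\delta<t}x_\delta^p\,(\delta+t-\tau_\delta)^{-\beta p}.
\end{equation}
For the first example take every $\tau_\delta=0$. On $(0,2\lambda)$ this gives the lower bound (\ref{eq:S}) with $p_0$ replaced by $p$. If $\beta p<1$, we are done.

If $\beta p>1$, take a second example in which the $\tau_\delta$ are at least $4\max D$ apart. Given $\lambda$, define $H$ and $l_\delta$ by (\ref{eq:H}); we may assume that $H>0$. If $\delta\le\min\{\lambda,4l_\delta\}$, then $u\gtrsim H$ on $(\tau_\delta,\tau_\delta+4l_\delta)$. The numbers $l_\delta$ with $4l_\delta<\delta\le\lambda$ add up to at most $\lambda/2$. So $u\gtrsim H$ on a set of measure at least $2\lambda$, as required.

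Suppose that $\beta p=1$. It remains to attain $h$. The function $N(A)=\En((x_\delta)_{\delta\in A})$ satisfies the hypothesis of Lemma \ref{lem:blocks}. Indeed, the terms of rank $2n-1$ and $2n$ in a union are at most the larger of the terms of rank $n$ in its two parts, and $\log(2n)+\log(2n+1)\le4\log(1+n)$. We build one example for each parity of $n$, so the $\tau_\delta$ can be chosen independently on each $A_n$.

For $\lambda\in D_n$ put $\zeta_\lambda=\lambda h(\lambda)^p/(2\cdot8^n)$. These numbers have sum at most $1$. Let $y_1\ge y_2\ge\cdots$ list the $x_\delta$ with $\delta\in A_n$, followed by zeros. For each $k\ge0$ with $y_{2^{k+1}}>0$, there are $2^k$ indices $\delta$ with rank in $[2^k,2^{k+1})$. Give each $\lambda\in D_n$ its own group of $K=\lfloor\zeta_\lambda2^k\rfloor$ of them. List such a group as $\delta_0>\dots>\delta_{K-1}$, so that $\delta_i\le2^{-i}\lambda$, and put $\tau_{\delta_i}=4i\lambda/K$. Unused $\tau_\delta$ are arbitrary.

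Let $2\lambda<t<4\lambda$ and $K\ge8$. At least $K/8$ of these equally spaced points lie in $[\lambda,t)$, and for them $\delta_i\le2^{-K/4}\lambda\lesssim\lambda/K$. So the group contributes at least a constant times $\lambda^{-1}y_{2^{k+1}}^pK\log K$ to (\ref{eq:placement}). If $\zeta_\lambda2^{k/2}\ge8$, then $K\ge8$ and $K\log K\gtrsim\zeta_\lambda2^k(k+1)$. For all other $k$ we have $\zeta_\lambda(k+1)\lesssim1$. Consequently
\[
\lambda h(\lambda)^p\lesssim\zeta_\lambda N(A_n)\lesssim\zeta_\lambda\Big(y_1^p+\sum_{k\ge0}2^k(k+1)y_{2^{k+1}}^p\Big)\lesssim\lambda\,u(t)^p+\sum_{\delta\le\lambda}x_\delta^p.
\]
The last sum is accounted for by the first example. If $\lambda$ lies in no $D_n$, then $h(\lambda)=0$. Thus three examples suffice.

\medskip
\noindent\textit{Pairs that are not regular.} We claim that for any disjoint sets $A_n\subseteq D$ and any numbers $l_n>0$ there is an example with $f^*\le\phi$ and
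\begin{equation}\label{eq:block}
u(t)^m\gtrsim\sum_{\delta\in A_n}x_\delta^m\Big(\frac{l_n}{(l_n+\delta)(l_n+\lambda)}\Big)^{\beta m}\qquad\text{for all $n$, $\lambda\in D$ and $t\in(2\lambda,4\lambda)$}.
\end{equation}
Grant this for the moment. The fraction is comparable to $1/\max\{\delta,\lambda\}$ whenever $l_n$ lies between $\delta$ and $\lambda$. Apply Lemma \ref{lem:blocks} to $N(A)=\sum_{\delta\in A}x_\delta^m$ and take $l_n=\min D_n$. Then two examples attain the first term of (\ref{eq:S}). Reversing the order of $D$ and taking $N(A)=\sum_{\delta\in A}(\delta^{-\beta}x_\delta)^m$, we attain the second term with two more.

To prove the claim, let $\psi=\sum_{\delta\in D}\phi(\delta)1_{(-\delta,-\delta/2)}$. If $\kappa=0$, then $m=1$ and (\ref{eq:block}) follows from Lemma \ref{lem:beams}, with the functions $\omega_{0,l_n}$ and the sets $\bigcup_{\delta\in A_n}(-\delta,-\delta/2)$.

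Otherwise $2\kappa=1-\theta>0$ and $\sigma>1$. We construct a system. By taking orthogonal unions, it is enough to treat one set $A=A_n$. Put $\omega=\omega_{0,l_n}$, and discard any $\delta$ with $x_\delta=0$. For $\delta\in A$, divide $(-\delta,-\delta/2)$ into equal intervals $I$ of length $\rho_\delta$. Take orthonormal vectors $e_I$, and put $v_I=1_Ie_I$ and $w_I=|I|^{\sigma/2}$. Define
\[
z_\delta=\frac{(\delta\rho_\delta^{\sigma-1}/2)^{1/2}}{\omega(\delta)},\qquad y=\frac1{\norm z_{\ell^2}},\qquad e=y\sum_{\delta\in A}\ \sum_{I\subseteq(-\delta,-\delta/2)}\frac{w_I}{\omega(\delta)}\,e_I,
\]
so that $e$ is a unit vector. For $\lambda\in D$, add $v_\lambda=1_{(2\lambda,4\lambda)}e$ with weight $w_\lambda=y\,\omega(4\lambda)$. Provided that $y\ge1$, condition (\ref{eq:system}) follows from (\ref{eq:omega}). Taking $j(s)=I$ on $I$ in (\ref{eq:test}), we find for $t\in(2\lambda,4\lambda)$ that
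\begin{equation}\label{eq:edge}
u(t)\gtrsim\frac{y^{1-\theta}}{\omega(\lambda)^\theta}\sum_{\delta\in A}\frac{\delta\phi(\delta)\rho_\delta^{\sigma(1-\wth)/2}}{\omega(\delta)}\approx\sum_{\delta\in A}(yz_\delta)^{1-\theta}\frac{x_\delta}{(\omega(\delta)\omega(\lambda))^\theta}\Big(\frac{\rho_\delta}\delta\Big)^{(1-\theta)/2-\kappa}.
\end{equation}
The last exponent is zero. Since $\sigma>1$, a suitable choice of small $\rho_\delta$ makes $y\ge1$ and makes $(yz_\delta)$ comparable to any prescribed positive unit vector of $\ell^2(A)$. As $(1-\theta)/2+1/m=1$, the case of equality in H\"older's inequality gives (\ref{eq:block}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
There are four cases. In each, $\psi$ is the indicator of an interval of length at most $1$.

\medskip
\noindent\textit{The case $\gamma>1$.} Apply Lemma \ref{lem:beams} with $\Gamma_i=((i-1)/N,i/N)$ and $\omega_i=\omega_{i/N,1/N}$ for $1\le i\le N$. Then $u\gtrsim N^{\gamma-1}$ on $(1/N,1)$.

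\medskip
\noindent\textit{The case $2\kappa>1-\theta$.} Here $\sigma>1$. Use (\ref{eq:edge}) with $A=D=\{1\}$ and $\phi(1)=1$, and let $\rho_1\to0$. Then $u\to\infty$ on $(2,4)$.

\medskip
\noindent\textit{The case $\sigma=\wth=1$.} Let $I$ run over the dyadic subintervals of $[0,1)$ with $|I|>2^{-N}$, and let the $e_I$ be orthonormal. Put $\chi(s)=\sum_I(2|I|)^{-1/2}1_I(s)e_I$. Then $0\le\ip{\chi(s)}{\chi(t)}\le|t-s|^{-1}$, and $\norm{\chi(s)}_\Hi$ has a constant value $1/w_1$ on $[0,1)$. So $v_1=w_1\chi$, with weight $w_1$, is a system. If $\theta=1$, then (\ref{eq:test}) gives
\[
u(t)\gtrsim\sum_{I\ni t}\frac{t-\inf I}{|I|}.
\]
By the symmetry $t\mapsto1-t$, the sum is at least $N/2$ on half of $[0,1)$. (For the planar Schr\"odinger equation, failure of the $L^2$ estimate at this point is shown in \cite{Tao}.)

If $\theta<1$, consider the unit vector $e=N^{-1/2}\sum_I|I|^{1/2}e_I$, which satisfies $\ip{\chi(s)}e=(N/2)^{1/2}$ on $[0,1)$. We may add $v_2=1_{(1,2)}e$ to the system with weight $w_2=2N^{1/2}$. Then $u\gtrsim N^{(1-\theta)/2}$ on $(1,2)$.

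\medskip
\noindent\textit{The case $\gamma=1$, $2\kappa=1-\theta$.} Here $\theta(2\sigma-1)=1$. In view of the previous case we may assume that $\sigma>1$ and $0<\theta<1$. Let $a=2^{-N}$. For the dyadic intervals $I\subseteq[0,1)$ of length $a$, take $v_I=1_Ie_I$ and $w_I=a^{\sigma/2}$. For $1\le n<N$ and $t\in[1/2,1)$, let $J_n(t)$ be the dyadic interval of length $2^na$ immediately to the left of the one that contains $t$. Put
\[
v_n(t)=2^{-n/2}\sum_{I\subseteq J_n(t)}e_I,\qquad w_n=4^\sigma a^{\sigma/2}2^{n(\sigma-1/2)},
\]
with $v_n(t)=0$ for other $t$. The product $\ip{v_I(s)}{v_n(t)}$ is at most $2^{-n/2}$, and it vanishes unless $|t-s|\le2^{n+1}a$. For $n\le n'$, the product $\ip{v_n(s)}{v_{n'}(t)}$ is at most $2^{(n-n')/2}$, and it vanishes unless $|t-s|\le2^{n'+2}a$. Since $\sigma\ge1$, (\ref{eq:system}) follows. For each $n$, the right-hand side of (\ref{eq:test}) is
\[
w_n^{-\theta}a^{1-\sigma\wth/2}2^{n/2}\approx a^{1-\gamma}\,2^{n(1-\theta(2\sigma-1))/2}=1.
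\]
The weights $w_n$ are in geometric progression, so $u\gtrsim(N-1)^{1/p}$ on $[1/2,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ri}]
Sufficiency follows from (i). Conversely, if (\ref{eq:XY}) holds, then the pair is permissible by (iii). If $S\phi<\infty$, then (ii) gives $\Vert(S\phi+h)1_{[1/R,R]}\Vert_Y\lesssim\norm\phi_X$, and we let $R\to\infty$. Applying this to the truncations $\min\{\phi,N\}1_{(0,N)}$ shows that $S\phi<\infty$ for every nonincreasing $\phi\in X$.

For Banach function spaces and $p=2$, estimate (\ref{eq:XY}) is equivalent to
\[
|B(F,G)|\lesssim\norm F_{X(\R;\B_{\wth,2})}\norm G_{Y'(\R;\B_{\theta,2})}.
\]
Replacing $U(t)$ by $U(-t)$ exchanges the roles of $F$ and $G$. Since $X''=X$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lorentz}]
We have $\norm\phi_{L^{m,c}}\approx\norm x_{\ell^c}$ and $\norm{S\phi}_{L^{1/\beta,\infty}}\approx\norm x_{\ell^{p_0}}$. For resonant pairs, the supremum of $\norm h_{L^{p,\infty}}^p$ over $\Zc(\phi)$ is comparable to $\En(x)$; for the lower bound, take $h$ supported in one interval $[\lambda,2\lambda)$. Moreover $\En(x)\lesssim\norm x_{\ell^c}^p$ when $c<p$. This gives sufficiency in (a). Necessity follows by taking $\phi(t)=\min\{1,t^{-1/m}\}1_{(0,2^N)}(t)$, for which $\En(x)\approx N\log N$.

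Part (b) follows in the same way from $\norm{S\phi}_{L^\infty}\approx\Vert(\delta^{1-\gamma}\phi(\delta))\Vert_{\ell^{p_1}}$. The term $h$ is harmless here and in (d), because $h(\lambda)\lesssim\lambda^{-\beta}\sum_{\delta\le\lambda}x_\delta$. For (c), evaluate $S1_{(0,1)}$.

In (d), dyadic dilations force $1/q+1/\wt q=\gamma$. Also $1/q<\beta$ is necessary, since $S1_{(0,1)}(t)\gtrsim t^{-\beta}$ for $t>1$. The case $q=\infty$ is decided by (b) and (c). If $0<1/q<\beta$, put $y_\delta=\delta^{1/\wt q'}\phi(\delta)$. Then
\[
\lambda^{1/q}\big(S\phi(\lambda)+h(\lambda)\big)\lesssim\sum_{\delta\le\lambda}(\delta/\lambda)^{\beta-1/q}y_\delta+\sum_{\delta>\lambda}(\lambda/\delta)^{1/q}y_\delta.
\]
Since $\wt q'\le q$, Young's inequality gives (\ref{eq:scalar}).
\end{proof}

\section{Application to the Schr\"odinger equation}\label{s:schr}

Theorem \ref{th:main}(i) applies to every dispersive family, including those attached in \cite[Sections 7 and 8]{Ta} to the wave equation and to Schr\"odinger equations with potentials. For the free Schr\"odinger group, the lower bound survives as well.

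\begin{corollary}\label{cor:schr}
Suppose that $n\ge1$, $2\le r\le\wt r\le\infty$, $r<\infty$,
\[
\frac{n-2}r<\frac n{\wt r}\qquad\text{and}\qquad\frac n2\Big(1-\frac1r-\frac1{\wt r}\Big)\le1.
\]
Put $\sigma=n/2$, $\theta=1-2/r$, $\wth=1-2/\wt r$ and $p=r$. Then (\ref{eq:schr}) is valid for all $F\in L^1(\R;L^2)\cap X(\R;L^{\wt r'})$ if and only if (\ref{eq:scalar}) holds.
\end{corollary}

\begin{proof}
The pair $(\theta,\wth)$ is permissible and $2\kappa<1-\theta$. The group $e^{it\Delta}$ is a dispersive family for $(\B_0,\B_1)=(L^2,L^1)$. We have $\B_{\theta,p'}=L^{r'}$ and $\B_{\wth,p}\supseteq L^{\wt r'}$. Sufficiency therefore follows from Theorem \ref{th:main}(i) and approximation by sources, as in Section \ref{s:prelim}.

When $2\kappa<1-\theta$, the proof of Theorem \ref{th:main}(ii) uses only the examples of Lemma \ref{lem:beams}, and only on bounded sets of times. So for necessity it is enough to reproduce the conclusion of that lemma there. If $\omega_i=\omega_{\tau,l}$, let
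\[
\Psi_i(t)=e^{i(t-\tau)\Delta}\big(l^{-n/4}e^{-|\,\cdot\,-z_i|^2/(4l)}\big),\qquad z_i\in\R^n.
\]
Then $|\Psi_i(t)|$ is a Gaussian centred at $z_i$, with constant $L^2$ norm and with width comparable to $(l+|t-\tau|)/\sqrt l$. Hence
\[
\norm{\Psi_i(t)}_{L^r}\approx\omega_i(t)^{-\theta},\qquad\norm{\Psi_i(t)}_{L^{\wt r'}}\approx\omega_i(t)^\wth.
\]
Put $F(s)=c\psi(s)\omega_i(s)^{-\wth}\Psi_i(s)$ on $\Gamma_i$. Then $\norm{F(s)}_{L^{\wt r'}}\le\psi(s)$ and
\[
\int_{s<t}e^{i(t-s)\Delta}F(s)\dd s=c\sum_i\Psi_i(t)\int_{\Gamma_i\cap(-\infty,t)}\omega_i^{-\wth}\psi.
\]
As the centres $z_i$ move apart, the $r$th power of the $L^r$ norm of this sum tends to the sum of the $r$th powers of the norms, uniformly for bounded $t$. Since $p=r$, this is the required lower bound.
\end{proof}

\begin{remark}
Resonance occurs when $r=2+2/n<\wt r$. There (\ref{eq:schr}) holds with $X=L^{m,c}$ and $Y=L^{r,\infty}$ exactly when $c<r$. For $n\ge3$ and $r=\wt r=2n/(n-2)$, the criterion is that $\phi\mapsto\int_0^\infty\phi(s)(s+t)^{-1}\dd s$ map nonincreasing functions boundedly from $X$ to $Y$. In particular one may take $X=L^1$ and $Y=L^{1,\infty}$. We make no claim of necessity for the Schr\"odinger group when $(n-2)/r\ge n/\wt r$.
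\end{remark}

\end{document}
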